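# Many-body bounds on electrical transport in onion-like carbon–PMMA nanocomposites

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the dc conductivity $\sigma$ of a conductor–insulator composite directly from the many-electron master equation, keeping the complete capacitance matrix. For neutral conductors of arbitrary shape we prove critical-path bounds with explicit errors and obtain the exact low-temperature activation energy. For a self-similar spread of sizes we prove a crossover from $\ln\sigma\sim -T^{-1/2}$ to activated transport. A lower bound on $\sigma$ holds also for arbitrary offset charges. Identical neutral carbon onions cannot sustain the exponent $1/2$, whatever the permittivity, whereas aggregates can produce both of the regimes seen under pressure.

---

Onion-like carbon (OLC) particles, about 5 nm in diameter, gather in polymethyl-methacrylate (PMMA) into ramified aggregates of roughly 100 nm. Grimaldi *et al.* [1] found that below 20 K these composites follow $\sigma\propto\exp[-(T_0/T)^\alpha]$. They measured $\alpha\simeq1/2$ and $T_0\approx500$ K at ambient pressure, and $\alpha\simeq1$ and $T_0\approx20$ K at 2 GPa. They explained the change by averaging a pair conductance over identical spheres, with a local permittivity that rises to about 240 under pressure.

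Each exponent has a standard explanation. Activation is attributed to the charging energy of a grain [2]. The exponent $1/2$ is attributed to a Coulomb gap, which requires offset charges [3,4], or to the distribution of sizes and separations [5,6]. These theories replace the interacting electrons by a one-particle network and estimate its critical path [7]. That estimate has been proved for networks with independent site energies [8]. To our knowledge, the reduction to such a network has not been controlled for a three-dimensional composite with long-range Coulomb forces.

Here we obtain bounds for the interacting system itself. We use no pair average, mean field or frozen charge configuration, and we report no new measurements.

We call a *conductor* either a single onion or a cluster of onions in metallic contact. The conductors lie in a dielectric of permittivity $\kappa$, inside a cube of side $L$ with electrodes on two opposite faces. In Gaussian units, the energy of the integer excess charges $n=(n_i)$ is

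$$H(n)=\tfrac{e^2}{2}\,(n-q)\cdot S\,(n-q),\qquad S=C^{-1},\tag{1}$$

where $C$ is the capacitance matrix with grounded electrodes and $q$ lists the offset charges. The model of Ref. [1] contains no offsets. We call the case $q=0$ *neutral*.

An electron tunnels between any two conductors, or between a conductor and an electrode, at the rate $(k_BT\gamma_{ij}/e^2)f(\beta\Delta)$. Here $\Delta$ is the change of the total energy, $\beta=1/k_BT$, and $\gamma_{ij}=\gamma_0e^{-2\delta_{ij}/\xi}$ for a gap $\delta_{ij}$. The function $f$ is either the orthodox $x/(e^x-1)$ or the Miller–Abrahams $\min(1,e^{-x})$. Each conductor has two charging energies,

$$E_i^-=\frac{e^2}{2C_{ii}}\ \le\ E_i=\frac{e^2S_{ii}}{2}\ \le\ \frac{e^2}{2\kappa R_i},\tag{2}$$

defined with the other conductors grounded and floating, respectively. Both are zero for an electrode. The length $R_i$ is the radius of the sphere that has the same capacitance as conductor $i$ in isolation.

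Let $\mathcal G[g_{ij}]$ be the conductance of the ordinary resistor network with bonds $g_{ij}$. Our first result is that, for every sample and every temperature, the many-body linear conductance $G$ satisfies

$$\tfrac12\,\mathcal G\!\left[\gamma_{ij}e^{-2\beta\max(E_i,E_j)}\right]\le G\le 2\,\mathcal G\!\left[\gamma_{ij}f\!\left(\beta\max(E_i^-,E_j^-)\right)\right].\tag{3}$$

The right inequality is for neutral conductors. The left one holds for **all offset charges**.

For neutral conductors the factor 2 in the exponent can be removed. We let each conductor contain a ball of radius $a$ and have diameter at most $\ell/2$. Bounds on $\sigma$ refer to the lower and upper limits of $G/L$ as $L\to\infty$ at fixed $T$. Geometric hypotheses are needed only in the *bulk*, meaning beyond a fixed distance from the faces. We set

$$u_{ij}=\frac{2\delta_{ij}}{\xi}+\beta\max(E_i,E_j),\tag{4}$$

and define $u_{ij}^-$ in the same way from $E^-_i$.

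A set of hops *contains a grid* if each node of a cubic lattice of spacing $\ell$ can be assigned a conductor so that neighboring nodes are joined by a chain of these hops. All conductors of a chain must lie within $\ell/4$ of the corresponding lattice edge.

Suppose that the clusters joined by hops with $u^-_{ij}<u_-$ have diameter at most $\ell$, and that the hops with $u_{ij}\le u_+$ contain a grid. Our second result is

$$u_--A\ln B\ \le\ \ln\frac{\sigma_0}{\sigma}\ \le\ u_++A\left(1+\sqrt{\beta W}\right)\ln B .\tag{5}$$

Here $\sigma_0=\gamma_0/\ell$, $A$ is an absolute constant, $W$ is the largest $e^2/2\kappa R_i$ on the grid, and $B=2+(\ell+\xi)/a+u_-+\beta W$.

In a dense packing $E_i^-$ and $E_i$ differ, and bound electron–hole pairs can be much cheaper than a free carrier. The activation energy can nevertheless be found exactly. Assume that the conductors are neutral, that the gaps are bounded below, and that $S_{ij}\to0$ at large separation, uniformly in $L$. Let all bulk conductors have $E_i\ge E_*$, and let those with $E_i\le E^*$ contain a grid. Our third result is

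$$E_*\le\liminf_{T\to0}k_BT\ln\frac{\sigma_0}{\sigma}\le\limsup_{T\to0}k_BT\ln\frac{\sigma_0}{\sigma}\le E^*.\tag{6}$$

For a periodic composite with any unit cell, the activation energy is therefore **exactly the smallest bulk value of $e^2(C^{-1})_{ii}/2$**. The proof uses a fact that holds in every geometry: no integer configuration with nonzero total charge is cheaper than the cheapest single electron. With arbitrary offsets, Eq. (3) shows that the activation energy cannot exceed $2E^*$.

We now turn to the crossover. Consider neutral conductors with $R_1\le R_i\le R_2$, and assume that:

1. $E_i^-\ge e^2/2\tilde\kappa R_i$ for some local permittivity $\tilde\kappa$;
2. $\delta_{ij}\ge\eta\min(R_i,R_j)$;
3. for each $R\in[R_1,R_2]$, the conductors with $R_i\ge R$ contain a grid with gaps at most $\eta'R$.

Define

$$U(\eta,\kappa)=\min_{R_1\le R\le R_2}\left[\frac{2\eta R}{\xi}+\frac{\beta e^2}{2\kappa R}\right].\tag{7}$$

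Taking $R=\min(R_i,R_j)$ shows that every hop has $u^-_{ij}\ge U(\eta,\tilde\kappa)$. The grid for the optimal $R$ has $u_{ij}\le U(\eta',\kappa)$ and $\beta W\le U(\eta',\kappa)$. Equation (5) then gives our fourth result,

$$U(\eta,\tilde\kappa)-A\ln B\le\ln\frac{\sigma_0}{\sigma}\le U(\eta',\kappa)+A\left(1+\sqrt{U(\eta',\kappa)}\right)\ln B.\tag{8}$$

The errors are relatively small when $U\gg\ln^2B$. The two main terms differ at most by the factor $\max(\eta'/\eta,\tilde\kappa/\kappa)$, and there are composites for which this factor is arbitrarily close to one (see Supplementary Material). Explicitly,

$$U(\eta,\kappa)=\begin{cases}\sqrt{T_{1/2}/T}, & T_x\le T\le (R_2/R_1)^2\,T_x,\\[2pt] T_A/T+T_A/T_x, & T\le T_x,\end{cases}\tag{9}$$

$$T_{1/2}=\frac{4\eta e^2}{\kappa\xi k_B},\qquad T_A=\frac{e^2}{2\kappa R_2k_B},\qquad T_x=\frac{4T_A^2}{T_{1/2}}.\tag{10}$$

The optimization in Eq. (7) is that of Sheng, Abeles and Arie [5]. What is new is that it bounds the interacting conductivity on both sides. If the gaps in conditions 2 and 3 scale as $R^p$, the same argument gives $\alpha=p/(1+p)$.

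These results constrain the interpretation of the OLC–PMMA data. For neutral spheres of radius $r$ with gaps at least $\delta$, comparison with a concentric capacitor gives $C_{ii}\le\kappa r(r+\delta)/\delta$. We take $r=2.5$ nm, $\kappa=3$, and the graphite interlayer distance $\delta=0.34$ nm. Then $E_i^-/k_B>130$ K for every packing, and Eq. (3) gives

$$G\le2f(130\,\mathrm K/T)\,\mathcal G[\gamma_{ij}]\tag{11}$$

at all temperatures. Other values of the parameters change the number 130 K but not the activated form.

The low-temperature exponent $1/2$ obtained in Ref. [1] thus does not survive a many-body treatment of identical neutral spheres, in agreement with the hard-gap argument of Ref. [3]. The energy $e^2S_{ij}$ used in Ref. [1] is the electron–hole attraction, whereas the transfer costs $E_i+E_j-e^2S_{ij}$. Equation (11) also excludes an asymptotic activation energy of 20 K for individually blockaded neutral onions in a matrix with $\kappa\approx3$.

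Aggregates give the right scale without a large permittivity. With $\kappa=3$, Eq. (10) converts $T_A=20$ K into $R_2\approx140$ nm, which is of the order of the observed aggregate size. Together with $T_{1/2}=500$ K this gives $T_x\approx3$ K at ambient pressure. If compression reduces $\eta/\xi$ about sixfold, $T_x$ reaches 20 K and the whole measured range becomes activated. These numbers are only estimates: the measured exponents are too small for the errors in Eq. (8) to be negligible, and we have not derived how the gaps respond to pressure.

The two interpretations can be distinguished at an intermediate pressure. The formula of Ref. [1] always ends with $\alpha=1/2$ on cooling, whereas Eq. (9) always ends with $\alpha=1$. Our upper bounds do not cover offset charges or cotunneling. An exponent $1/2$ that persists to the lowest temperatures would therefore point to physics outside the neutral model.

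In conclusion, we have bounded the conductivity of an interacting granular composite by one-particle quantities computed from its capacitance matrix. For neutral conductors the bounds fix the activation energy exactly, and they establish a crossover between the exponents $1/2$ and $1$ that is set by the largest aggregates.

See Supplementary Material for the proofs of Eqs. (3), (5) and (6), and for a composite that realizes Eq. (9).

---

# Supplementary Material

## Variational formula for the conductance

We use the Dirichlet, Thomson and Rayleigh principles for networks, and the max-flow min-cut theorem [9]. We also use Thomson's theorem of electrostatics: $H$ is the least Coulomb energy, in the bare dielectric, of charge distributions with the given totals on the conductors and arbitrary charges on the electrodes. This theorem gives the last inequality of Eq. (2).

Let $\pi(n)\propto e^{-\beta H(n)}$, with averages $\langle\cdot\rangle$ and probabilities $P$. Let $\mathbf 1_i$ be the unit vector on conductor $i$, with $\mathbf 1_i=0$ for an electrode. Every transition has the form $n+\mathbf 1_i\leftrightarrow n+\mathbf 1_j$ for exactly one $n$. Its equilibrium flux is $(k_BT\gamma_{ij}/e^2)\,h(\pi(n+\mathbf 1_i),\pi(n+\mathbf 1_j))$, where $h(p,p')=p\,f(\ln(p/p'))$.

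The two choices of $f$ give

$$h=\Big[\int_0^1p^{-s}p'^{\,s-1}ds\Big]^{-1}\quad\text{and}\quad h=\min(p,p').$$

Both functions are symmetric, homogeneous of degree one, nondecreasing, and at least $\min(p,p')$. Both are concave: by the Cauchy–Schwarz inequality, the first is the minimum of $\int w^2p^sp'^{\,1-s}ds$ over probability densities $w$ on $[0,1]$. Hence

$$\sum_nh(p_n,p_n')\le h\Big(\sum_np_n,\sum_np_n'\Big),\qquad h(z,1)=f(-\ln z)\le z(1-\ln z)\tag{S1}$$

for $z\le1$.

At bias $V$, we write the stationary distribution as the Gibbs weight at that bias times $e^{\beta eV\Phi(n)}$. We put $v_i(n)=\Phi(n+\mathbf 1_i)-\Phi(n)$ on the conductors, and $v=1$ and $v=0$ on the two electrodes. The ratio of the forward to the backward flux is then $e^{\beta eV(v_i-v_j)}$, so a transition carries the current $\gamma_{ij}hV(v_i-v_j)$ to first order in $V$. Stationarity is Kirchhoff's law in configuration space. This gives the usual variational formula [10],

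$$G=\min_\Phi\sum_n\sum_{i<j}\gamma_{ij}\,h\big(\pi(n+\mathbf 1_i),\pi(n+\mathbf 1_j)\big)\,[v_i(n)-v_j(n)]^2.\tag{S2}$$

## Derivation of the network bounds

*Lower bound.* Let $\Delta_i(n)=H(n+\mathbf 1_i)-H(n)$. Allowing the $v_i(n)$ to vary independently for each $n$ can only lower the minimum in Eq. (S2). Therefore

$$G\ge\big\langle\mathcal G[g_{ij}(n)]\big\rangle,\qquad g_{ij}(n)=\gamma_{ij}e^{-\beta\max(\Delta_i,\Delta_j)}.\tag{S3}$$

Since $H$ is quadratic, $\Delta_i(n)=2E_i+H(n)-H(n-\mathbf 1_i)$. Thus $\pi(n)e^{\beta\Delta_i(n)}=e^{2\beta E_i}\pi(n-\mathbf 1_i)$, and summing over $n$ gives, for every $q$,

$$\langle e^{\beta\Delta_i}\rangle=e^{2\beta E_i}.\tag{S4}$$

It follows that $\langle1/g_{ij}\rangle\le2\gamma_{ij}^{-1}e^{2\beta\max(E_i,E_j)}$.

Let $I_{ij}$ be the optimal unit flow for the resistances $\langle1/g_{ij}\rangle$. Thomson's principle gives $1/\mathcal G[g(n)]\le\sum I_{ij}^2/g_{ij}(n)$ for each $n$. Averaging, and using $\langle\mathcal G\rangle\ge1/\langle1/\mathcal G\rangle$, proves the left inequality of Eq. (3).

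*Two Gaussian inequalities.* From now on $q=0$. For a positive definite quadratic form $Q$, the sum $\sum_ne^{-Q(n-y)}$ is largest at $y=0$, because Poisson summation shows that its Fourier coefficients in $y$ are positive. Completing the square gives the Gaussian bound familiar from Coulomb gases [11]:

$$\big\langle e^{\beta e^2\lambda\cdot Sn}\big\rangle\le e^{\beta H(\lambda)}\quad\text{for real }\lambda.\tag{S5}$$

For a set $\Lambda$ of conductors, let $S^\Lambda=(C_{\Lambda\Lambda})^{-1}$ and $H_\Lambda(m)=\frac{e^2}2m\cdot S^\Lambda m$. This is the energy when all other conductors are grounded, and it equals the minimum of $H$ over real outside charges. Completing the square in those charges gives

$$P(n_\Lambda=m)\le e^{-\beta H_\Lambda(m)}\,P(n_\Lambda=0).\tag{S6}$$

*Upper bound.* Take $\Lambda=\{i\}$, $z=e^{-\beta E_i^-}$ and $\theta=\sum_{k\in\mathbb Z}z^{k^2}$. Equation (S6) gives $P(n_i\neq0)\le(\theta-1)/\theta\le2z$, where the last step uses $(k+1)^2\ge k^2+1$ for $k\ge0$. By symmetry, $P(n_i\ge1)=P(n_i\le-1)\le z$.

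We insert $\Phi=\sum_iv_in_i$, with constant $v_i$, in Eq. (S2). For a given pair, let $i$ be the member with the larger $E^-$.

- For $n_i\ge0$, the weights $\pi(n+\mathbf 1_i)$ sum to $P(n_i\ge1)\le z$.
- For $n_i\le-1$, the weights $\pi(n+\mathbf 1_j)$ sum to $P(n_i\le-1)\le z$.

By Eq. (S1), $\sum_nh\le2h(z,1)=2f(\beta E_i^-)$. Minimizing over the $v_i$ proves the right inequality of Eq. (3).

*Large conductors among small ones.* Grounding all neighbors can underestimate the charging energy of a large aggregate, and this can be avoided. Assign to each $i$ a set $\mathcal A_i$ of strictly smaller conductors within distance $\ell$, such that $k\in\mathcal A_i$ implies $\mathcal A_k\subset\mathcal A_i$. Let $\hat E_k$ be the charging energy of $k$ with $\mathcal A_k$ floating and all other conductors grounded.

If $n_i\ne0$, a smallest charged member $k$ of $\mathcal A_i\cup\{i\}$ has $n_{\mathcal A_k}=0$. Applying Eq. (S6) to $\mathcal A_k\cup\{k\}$ as above gives $P(n_i\ge1)\le\sum_ke^{-\beta\hat E_k}$, with $k$ running over $\mathcal A_i\cup\{i\}$. We may therefore replace $E_i^-$ by $\min_k\hat E_k$, at the price of a factor $1+\max_i|\mathcal A_i|$ in Eq. (3). In Eqs. (5) and (8) this factor is absorbed in $A\ln B$.

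## Critical-path analysis of the conductivity

*Left inequality of Eq. (5).* In the upper network of Eq. (3) we choose $v_i=1-X_i/L$. Here $X_i$ is the coordinate, normal to the electrodes, of a fixed point of the cluster containing $i$. Conductors outside the bulk count as separate clusters. Hops that involve them or the electrodes contribute $O(1)$ to $G$, and so do not affect $\sigma$.

Hops within a cluster contribute nothing. For the remaining hops, $|v_i-v_j|\le(\delta_{ij}+2\ell)/L$. By Eq. (S1), their conductance is at most $2\gamma_0(1+w)e^{-w}$, with $w=\max(u_-,2\delta_{ij}/\xi)$.

There are at most $(L/a)^3$ conductors, and at most $[(s+\ell)/a]^3$ of them lie within a gap $s$ of a given one. Summing over shells of thickness $\xi$ gives

$$\sigma\le A\gamma_0a^{-6}(1+u_-)\,[\ell+\xi(1+u_-)]^5e^{-u_-},$$

which is the claim.

*Right inequality of Eq. (5).* We use Eq. (S3) and let the current avoid unfavorable thermal fluctuations. Write $\Delta_i=E_i+\varphi_i$, with $\varphi_i=e^2(Sn)_i$, and fix an integer $K\ge2$.

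Cut the grid into disjoint planar strips, each made of $K$ adjacent rows running from one electrode toward the other. Divide each strip into blocks of $K$ columns. Each block offers $K$ *rungs*, which are its columns. Each pair of consecutive blocks offers $K$ *lanes*, which are its rows.

For each $n$, we select the rung of least series resistance in every block and the lane of least series resistance in every pair. The selected pieces form a connected set along the strip. We join its ends to the electrodes by direct hops, whose mean resistance is bounded independently of $L$ by Eq. (S4).

Each candidate contains at most $M=AK(\ell/a)^3$ conductors and hops. Its resistance is therefore at most $\gamma_0^{-1}e^{u_+}M\max_ie^{\beta\varphi_i}$. The least of $K$ resistances is at most their geometric mean, so

$$\langle\mathcal R_{\min}\rangle\le\gamma_0^{-1}e^{u_+}M\sum_{i_1,\dots,i_K}\Big\langle e^{\beta(\varphi_{i_1}+\dots+\varphi_{i_K})/K}\Big\rangle,\tag{S7}$$

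where $i_b$ runs over the conductors of candidate $b$.

We apply Eq. (S5) with $\lambda=K^{-1}\sum_b\mathbf 1_{i_b}$. To bound $H(\lambda)$, we place on each $i_b$ its equilibrium distribution in isolation. Candidates $b$ and $c$ are at least $|b-c|\ell/2$ apart, and $e^2/\kappa\ell\le W$ because $R_i\le\ell/2$. Thomson's theorem gives

$$H(\lambda)\le\frac1{K^2}\Big[KW+\sum_{b\ne c}\frac{W}{|b-c|}\Big]\le\frac{W(3+2\ln K)}{K}.\tag{S8}$$

Asymptotically there are $L^2/K\ell^2$ strips in parallel, each with at most $2L/K\ell$ selected pieces. Rayleigh's principle and $\langle1/\mathcal R\rangle\ge1/\langle\mathcal R\rangle$ yield

$$\sigma\ge\tfrac12\sigma_0\,M^{-K-1}\exp\!\left[-u_+-\beta W(3+2\ln K)/K\right].$$

The choice $K=2+\lfloor\sqrt{\beta W}\rfloor$ completes the proof.

## Derivation of the activation energy

The last inequality of Eq. (6) follows from Eq. (5), because $u_+=\beta E^*+O(1)$ and the error is $o(\beta)$. The first inequality requires showing that bound pairs do not conduct. In this section, constants may depend on the geometry and on a tolerance $\epsilon$, but not on $L$ or $T$.

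*Neutral groups.* Let $m$ be an integer configuration on $\Lambda$. Add a vertex $0$ for the ground, with $m_0=-\sum_km_k$ and $\mathbf 1_0=0$. We claim that $\Lambda\cup\{0\}$ splits into groups of zero total charge such that

$$H_\Lambda(\mathbf 1_k-\mathbf 1_l)\le H_\Lambda(m)\quad\text{whenever $k$ and $l$ are in the same group.}\tag{S9}$$

To see this, define the nonnegative weights $c_{kl}=-C_{kl}$ and $c_{k0}=\sum_{l\in\Lambda}C_{kl}$. With $\phi=S^\Lambda m$ and $\phi_0=0$, the flow $I_{kl}=c_{kl}(\phi_k-\phi_l)$ has divergence $m$, and $H_\Lambda(m)=\frac{e^2}2\sum_{k<l}I_{kl}^2/c_{kl}$. Give each edge the flow capacity $|I_{kl}|$.

The Gomory–Hu theorem [12] provides a weighted tree on the same vertices with two properties. Removing a tree edge defines a cut whose capacity is the weight of that edge. The minimum cut between two vertices is the least weight on the tree path between them. (Such trees were used in a similar way to find odd cuts in Ref. [13].)

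Delete the tree edges of weight below 1, and call the remaining components the groups. The charge on either side of a deleted edge is an integer of modulus below 1, so it is zero. Each group is one such side, or the whole tree, with other such sides removed. Every group is therefore neutral.

Within a group the minimum cut between $k$ and $l$ is at least 1. There is then a unit flow $J$ from $k$ to $l$ with $|J|\le|I|$ on every edge, and Thomson's principle gives Eq. (S9).

In particular, let $\Lambda$ be the whole sample and $\sum_km_k\ne0$. The group of the ground must contain some conductor $k$, so $E_k\le H(m)$, as stated in the main text.

*Local structure.* Fix a small $\epsilon>0$ and a point $\mathbf x_k$ in each conductor, and measure distances between these points. Choose $d$ such that $e^2S_{kl}\le\epsilon$ at distances greater than $d$.

The gaps are bounded below, so $C_{kk}\le C_{\max}$. Diagonal dominance of $C$ then gives

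$$H_\Lambda(m)\ge e^2|m|^2/4C_{\max}.\tag{S10}$$

Let $N_0=\lceil4C_{\max}E_*/e^2\rceil$. For a conductor $i$ well inside the bulk, let $\Lambda$ consist of the conductors within $(N_0+1)d$ of $i$.

The maximum principle, applied to $j\mapsto S_{jk}-S^\Lambda_{jk}$, gives $0\le S_{jk}-S^\Lambda_{jk}\le\max_{l\notin\Lambda}S_{lk}$. For any $k$ within $N_0d$ of $i$, it follows that

- $H_\Lambda(\mathbf 1_k)\ge E_*-\epsilon/2$;
- $H_\Lambda(\mathbf 1_k-\mathbf 1_l)\ge E_*-3\epsilon/2$ if $l\in\Lambda$ is farther than $d$ from $k$.

Now join charged conductors at distance at most $d$ into *complexes*. Call a complex *bound* if its total charge is zero and $\sum|n_k|\le N_0$ on it.

Suppose that $H_\Lambda(n_\Lambda)<E_*-2\epsilon$. By Eq. (S10), $\sum_\Lambda|n_k|\le N_0$. A complex with a member within $d$ of $i$ therefore stays within $N_0d$ of $i$. By Eq. (S9) and the two inequalities above, the group of each of its members $k$ excludes the ground and lies within $d$ of $k$. The complex is thus a union of the charged parts of neutral groups, so it is bound.

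Fix $\beta_0>0$. For $\beta\ge\beta_0$, Eqs. (S6) and (S10) bound the probability of an unbound complex within $d$ of $i$ by

$$e^{-(\beta-\beta_0)(E_*-2\epsilon)}\sum_me^{-\beta_0H_\Lambda(m)}\le p,\qquad p=A\,e^{-\beta(E_*-2\epsilon)}.\tag{S11}$$

*Trial function.* Let $x_k$ be the component of $\mathbf x_k$ normal to the electrodes. In Eq. (S2) we take

$$\Phi(n)=\sum_{k\,\in\,\text{unbound complexes}}n_k\,(1-x_k/L).\tag{S12}$$

This equals the same sum over all conductors, plus $1/L$ times the total dipole moment of the bound complexes along $x$.

A hop between $i$ and $j$ alters only the complexes within $d$ of $i$ or $j$. Their number is bounded, and each bound complex has a dipole moment of at most $N_0^2d$. Hence $|v_i-v_j|\le A(\ell+\delta_{ij})/L$ for every hop. Hops involving conductors near the faces again contribute $O(1)$ to $G$.

For the other hops, $v_i=v_j$ unless $n+\mathbf 1_i$ or $n+\mathbf 1_j$ has an unbound complex within $d$ of $i$ or $j$. By Eqs. (S1) and (S11), the sum of $h$ over such $n$ is at most $2h(2p,1)$. Summing over $i$ and $j$ gives

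$$\sigma\le A\,\beta\,e^{-\beta(E_*-2\epsilon)}$$

at low temperature. Since $\epsilon$ is arbitrary, Eq. (6) follows.

## A composite with matching bounds

Choose radii between $R_1$ and $R_2$, including both, such that $\ell/[(2+\eta)R]$ is an integer for each of them. Let their number be at most $\ell/[(2+\eta)R_2]$.

For each radius $R$, place spheres at spacing $(2+\eta)R$ along the edges of a cubic lattice of mesh $\ell$. Shift successive lattices by $(2+\eta)R_2$ along all three axes. The edges of different lattices are then at least $(2+\eta)R_2$ apart.

Every sphere has an empty shell of thickness $\eta R_i$ around it. Condition 2 therefore holds, and comparison with a concentric capacitor gives condition 1 with $\tilde\kappa=\kappa(1+1/\eta)$. Condition 3 holds with $\eta'/\eta$ equal to the largest ratio of consecutive radii. This ratio can be made arbitrarily close to 1 by increasing $\ell/R_2$.

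Letting $R_2/\xi\to\infty$ at fixed shape and fixed $T/T_x$ makes the errors in Eq. (8) negligible relative to $U$. If $\eta$ and $\ell/R_2$ are then taken large, $\ln(\sigma_0/\sigma)/U(\eta,\kappa)\to1$. This establishes both branches of Eq. (9), including their constants.
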